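\documentclass[a4paper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\imc}{\mathcal{C}}
\newcommand{\env}{\mathcal{E}}
\newcommand{\spec}{\mathcal{S}}
\newcommand{\test}{\widehat{\mathcal{C}}}
\newcommand{\rel}{\mathrel{\mathcal{R}}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\may}{\mathrm{may}}
\newcommand{\must}{\mathrm{must}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\reach}{\Diamond^{\leq T}G}
\newcommand{\off}{\mathit{off}}
\newcommand{\mv}[1]{\textsf{#1}}
\newcommand{\eps}{\varepsilon}

\title{Assume-Guarantee Optimization of Interactive Markov Chains through a Single Finite Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
Hermanns, Kr\v{c}\'al and K\v{r}et\'insk\'y gave an exponential-time method to synthesize nearly optimal schedulers for an interactive Markov chain whose environment is known only through a specification. Their proof passes through an infinite sequence of products and several continuous-time games. We give a shorter proof that compares the problem directly with one finite game. We also repair the definition of conformance and make explicit a hypothesis on the distributions, without which the value is not computable.
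\end{abstract}

\section{Introduction}

A component is usually designed before its surroundings are known. Its guarantees must then hold for every environment that meets stated assumptions. For stochastic real-time systems this means optimizing against infinitely many environments of unbounded size and speed.

\smallskip
\textbf{Interactive Markov chains} (IMC) combine synchronizing actions with exponential delays. Hermanns, Kr\v{c}\'al and K\v{r}et\'insk\'y~\cite{HKK13} express assumptions on them by modal continuous-time automata (MCA). Their main result \cite[Corollary~1]{HKK13} is that the best guaranteed probability of reaching a goal by a deadline can be approximated in exponential time, together with a nearly optimal scheduler.

\smallskip
\textbf{Example.} Let a server alternate between being busy, for a delay stochastically at most $\mathrm{Exp}(1)$, and being ready, for any positive time. A client that is waiting when a busy period starts is served within time $t$ with probability at least $1-e^{-t}$. A client that arrives later has no guarantee. While nobody listens, the server can cycle as fast as it likes until it happens to draw a very long busy period. So the environment can know its delays in advance, and it can sometimes discard those it dislikes.

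\smallskip
\textbf{Our contribution} is a direct proof of the main result of~\cite{HKK13}. The original proof goes from products $\imc\times\spec_i$ to games $\mathcal G_i$, then to a limit game $\mathcal G$, two further games $\mathcal G'$ and $\mathcal G''$, grid strategies, and finally a finite game. We define one finite game and prove two inequalities.
\begin{enumerate}
\item No conforming environment beats the game. We average the game's value over the unknown delay and obtain a submartingale.
\item One explicit conforming environment, driven by a single fast Poisson clock, nearly plays every strategy of the game.
\end{enumerate}
Both arguments let the component jump at one uniformly random moment of each time slot. This removes all optimization over timing inside a slot.

The result cannot be proved exactly as printed. It needs three repairs to the definition of conformance, and a feasibility condition on the distributions that the construction of~\cite{HKK13} already presupposes. Section~\ref{sec:problem} states them, and Appendix~\ref{app:ex} gives counterexamples to the printed versions. We use none of the intermediate results of~\cite{HKK13}.

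\smallskip
\textbf{Related work.} Games for open IMC originate in~\cite{BHKKR12}. From that paper and~\cite{HKK13} we take the commitment to a set of actions, delays sampled in advance, Erlang mixtures, and the fast universal environment. Allowing one jump per slot is standard for closed IMC~\cite{ZN10}. Our version combines uniformization~\cite{Jen53} with the Poisson--Bernoulli estimate of~\cite{LeC60}. We solve the finite game with sets of value vectors, a technique from partially observable control~\cite{SS73,HBZ04}. The later paper~\cite{HKV16} treats cooperating components, a different problem. We know of no other proof of the result considered here.

\section{Interactive Markov Chains}

An IMC has finitely many states, one of them initial. It has \emph{interactive} transitions, labelled by external actions from $\Act$ or by the internal action $\tau$, and \emph{Markovian} transitions, labelled by positive rates. We write $\Av(s)$ for the set of external actions available in $s$. As usual, Zeno behaviour is excluded: a \emph{component} is an IMC with no cycle of interactive transitions, and an \emph{environment} is an IMC with no cycle of $\tau$-transitions.

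In the composition $\imc|\env$, the two IMC take external actions together, as a \emph{synchronization}, and all other transitions separately. Synchronizations and $\tau$-transitions are \emph{instantaneous}. A state without them is \emph{stable}, and there the Markovian transitions race. In any other state a \emph{scheduler} $\pi$ picks an instantaneous transition at random, as a measurable function of the timed history. Runs record the transitions taken. The \emph{state at time $t$} is the first state entered at time $t$ or, if there is none, the state in which the run is waiting.

\section{Time-Bounded Reachability}\label{sec:problem}

Fix a component $\imc$ with states $C$ and initial state $c_0$, a goal $G\subseteq C$, a time bound $T$ and a clock resolution $\delta>0$. The \emph{observation} of a history lists $c_0$ and then a letter $(\lfloor t/\delta\rfloor,c)$ for each change of the component's state, to $c$ at time $t$. A \emph{component scheduler} $\sigma$ maps observations to distributions over the $\tau$-successors of their last state, if it has any. A scheduler $\pi$ of $\imc|\env$ \emph{respects} $\sigma$ if, given that it picks a $\tau$-transition of $\imc$, the target is distributed as $\sigma$ prescribes.

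\subsection{Specifications of environments}

An MCA $\spec$ has a finite set $Q$ of locations with initial location $q_0$. It has partial \emph{may} and \emph{must} transition functions $Q\times\Act\to Q$, the first extending the second. Their domains at $q$ are $\may(q)\supseteq\must(q)$. Each $q$ also has one \emph{time-flow edge}, to a location $q^+$, with a constraint $\top$, ${\leq}\,d$ or ${\geq}\,d$, where $d$ is a distribution on $(0,\infty)$. A synchronization is a \emph{switch} for $q$ if the may transition of its action leads from $q$ to a different location.

\begin{definition}[Conformance]\label{def:conf}
Let $\mathcal R$ relate states of $\env$ to locations. A state $e$ is \emph{legal} in $q$ if $\must(q)\subseteq\Av(e)\subseteq\may(q)$ and, whenever an action leads from $e$ to $e'$ and from $q$ to $q'\neq q$, we have $e'\rel q'$.

We write $\env\models\spec$ if some $\mathcal R$ relates the initial state to $q_0$ and the following holds whenever $e\rel q$. The state $e$ is legal in $q$, and its $\tau$-successors are related to $q$. Moreover, for every component and every scheduler of its composition with $\env$ started in $e$, there is a stopping time $\mathit{Stop}\in(0,\infty]$ such that
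\begin{itemize}
\item $\mathit{Stop}$ is stochastically at most $d$ if the constraint of $q$ is ${\leq}\,d$, and at least $d$ if it is ${\geq}\,d$;
\item almost surely, all states of $\env$ visited before both time $\mathit{Stop}$ and the first switch are legal in $q$;
\item almost surely, if $\mathit{Stop}<\infty$ and no switch occurs earlier, the state of $\env$ at time $\mathit{Stop}$ is related to $q^+$.
\end{itemize}
\end{definition}

This is \cite[Definition~4]{HKK13} with three repairs.
\begin{enumerate}
\item The order is the stochastic one, as in the examples there. The printed inequality between distribution functions is reversed.
\item $\mathit{Stop}$ cannot look into the future. It may be infinite, as it has to be for the environments built in \cite[Appendix~B]{HKK13}.
\item A switch must lead to a related state even when it happens after some waiting.
\end{enumerate}

\subsection{Assume-Guarantee Optimization}

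The guarantee of $\sigma$ and the optimal guarantee are
\[
\val(\sigma)=\inf_{\env\models\spec}\ \inf_{\pi\text{ respects }\sigma}\PP^\pi_{\imc|\env}[\reach],
\qquad v_\spec(\imc)=\sup_\sigma\val(\sigma).
\]
As in~\cite{HKK13}, the distributions of $\spec$ have differentiable densities. A given $b\geq1$ bounds these densities, the absolute values of their derivatives, and the total rate of each state of $\imc$. For computation, $T$, $\delta$ and the rates of $\imc$ are rational, and the distribution functions can be evaluated to any number of bits in polynomial time.

Let $X\sim d$. The constraint ${\leq}\,d$ is \emph{feasible} if, for some $r>0$, we have $\PP[X>t]\geq e^{-rt}$ for all $t\geq0$. The constraint ${\geq}\,d$ is \emph{feasible} if, for some $r>0$, we have $\PP[X\leq t]\geq t^r$ for all small $t$. An MCA is feasible if all such constraints in it are.

Every phase-type delay has both properties. Hence a constraint is feasible as soon as some phase-type delay satisfies it, which \cite[Appendix~A.2]{HKK13} takes for granted. Without feasibility, no algorithm approximates $v_\spec(\imc)$ (Example~\ref{ex:halt}).

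\section{The Finite Game}\label{sec:game}

Let $T>0$.\footnote{For $T=0$, end the game at its first stable position. The two simulations then use only instantaneous moves and are exact.} Choose $N$ such that $\kappa=T/N$ divides $\delta$ and $b\kappa\leq1/8$. \emph{Slot} $n$ is the interval $[n\kappa,(n+1)\kappa)$.

In the \emph{ticked dynamics} of $\imc|\env$, each slot contains one \emph{tick}, placed uniformly and independently. The component takes Markovian transitions only at ticks, each with probability $\kappa$ times its rate.

\begin{lemma}\label{lem:tick}
For every environment and scheduler, passing to the ticked dynamics changes $\PP[\reach]$ by at most $b^2T\kappa$.
\end{lemma}
\begin{proof}
The true dynamics is generated by a Poisson process of rate $b$, whose points fire a transition of $\imc$ of rate $r$ with probability $r/b$. The ticked dynamics uses instead, in each slot, one uniform point with probability $b\kappa$ and no point otherwise. On each of the $N$ slots these processes have total variation distance $b\kappa(1-e^{-b\kappa})\leq(b\kappa)^2$. \qed
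\end{proof}

The game has two \emph{stages} for slot $n$: stage $2n$ before the tick and stage $2n+1$ after it. A \emph{position} $(h,i,q,A,j)$ consists of an observation $h$, a stage $i\leq 2N$, a location $q$, an \emph{offer} $A\subseteq\Act$ or $A=\bot$, and a \emph{timer} $j\in\{?,\off,0,\dots,N\}$. We write $c$ for the last state of $h$ and $n=\lfloor i/2\rfloor$. The position is \emph{stable} if $A\neq\bot$ and $c$ has no transition labelled in $A\cup\{\tau\}$.

Call $(c,q)$ \emph{free} if the constraint of $q$ is $\top$, or if $q$ lies on a cycle of time-flow edges that has no $\geq$-constraint and no must action available in $c$. This is the situation of the server to which nobody listens.

For each constraint with a distribution $d$, let $X\sim d$. Fix a random variable $K\in\{0,\dots,N\}$ whose law is rational and within total variation distance $b\kappa$ of that of $\min(N,\lfloor X/\kappa\rfloor)$. We round so that $K$ is stochastically no smaller than this variable for ${\leq}\,d$, and no larger for ${\geq}\,d$.

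The play starts in $s_0=(c_0,0,q_0,\bot,?)$. It ends with payoff $1$ when $c\in G$, and otherwise with payoff $0$ when $i=2N$. The component plays a fixed $\sigma$. The environment sees everything and chooses among the following moves.
\begin{description}
\item[\mv{commit}] If $A=\bot$, choose an offer with $\must(q)\subseteq A\subseteq\may(q)$.
\item[\mv{yield}] If $c$ has a $\tau$-transition, let $\imc$ move according to $\sigma(h)$.
\item[\mv{sync}] If $A\neq\bot$, choose a transition of $c$ labelled in $A$, take it, and set $A:=\bot$. If it is a switch to $q'$, also set $q:=q'$ and $j:={?}$.
\end{description}
The other three moves need a stable position, and the last two need $j\neq{?}$.
\begin{description}
\item[\mv{pause}] Set $A:=\bot$. If $(c,q)$ is free, set $j:=\off$. Otherwise, if $j={?}$, \emph{draw} a fresh $K$ and set $j:=\min(N,n+K)$.
\item[\mv{time-out}] Set $q:=q^+$, $A:=\bot$ and $j:={?}$.
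\item[\mv{wait}] If $i$ is even, $\imc$ takes each of its Markovian transitions with probability $\kappa$ times its rate, and stays with the remaining probability. In any case increase $i$ by one.
\end{description}
Whenever $\imc$ changes its state to $c'$, the letter $(\lfloor n\kappa/\delta\rfloor,c')$ is appended to $h$.

A numerical timer $j$ \emph{forbids} one kind of move. Under ${\geq}\,d$ it forbids a \mv{time-out} before slot $j$. Under ${\leq}\,d$ it forbids a \mv{wait} that leads to slot $j+2$ or later. So smaller timers are more \emph{lenient} in the first case, and larger ones in the second.

Let $V^\sigma(s)$ be the infimum of the expected payoff from $s$ over the environment's strategies that end the play almost surely. Such strategies exist: a stable position can always be reached, a forbidden \mv{wait} can be replaced by a \mv{time-out}, and a fresh timer never forbids the next \mv{wait}. Two properties follow from the definition.
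\begin{description}
\item[(V1)] $V^\sigma(s)\leq\EE[V^\sigma(s')]$ for every move allowed in $s$, where $s'$ is its outcome.
\item[(V2)] Making a numerical timer more lenient does not increase $V^\sigma$.
\end{description}

The game approximates the guarantee of each scheduler separately.

\begin{theorem}\label{thm:lower}
For every MCA and every $\sigma$, we have $\val(\sigma)\geq V^\sigma(s_0)-b^2T\kappa$.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every feasible MCA and every $\sigma$, we have
\[\val(\sigma)\leq V^\sigma(s_0)+78\,|C|\,|Q|\,b\,(1+bT)^2\,\kappa .\]
\end{theorem}

The proofs are in Appendices~\ref{app:lower} and~\ref{app:upper}.

\section{Solving the Game}

A play has at most $N$ Markovian transitions, and $\imc$ has no interactive cycle. Observations therefore have length at most $L=|C|(N+1)$. Backward induction on this length gives the following (Appendix~\ref{app:solve}).

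\begin{theorem}\label{thm:solve}
Given $\eta>0$, one can compute a number $v$ and a scheduler $\sigma^*$ with
$\sup_\sigma V^\sigma(s_0)-\eta\leq v\leq V^{\sigma^*}(s_0)$.
The time is exponential in a polynomial of $N$, $\log(1/\eta)$ and the arena size $|C|\,|Q|\,2^{|\Act|}$.
\end{theorem}

The bound in \cite[Section~6]{HKK13} is likewise exponential in $N$ and in an arena that contains all subsets of $\Act$. The solution there also relies on perfect recall. When the component can tell its own moves from synchronizations, our exponent becomes polynomial in $|\Act|$ too (Remark~\ref{rem:lp}).

\section{Summary}

The three theorems give the main result of~\cite{HKK13}.

\begin{corollary}
For every component $\imc$, feasible MCA $\spec$ and $\eps>0$, one can compute in exponential time a number $v$ and a scheduler $\sigma^*$ such that
$|v-v_\spec(\imc)|\leq\eps$ and $\val(\sigma^*)\geq v_\spec(\imc)-\eps$.
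\end{corollary}
\begin{proof}
Take the least admissible $N$ for which the error in Theorem~\ref{thm:upper} is at most $\eps/4$. It is polynomial in $|C|$, $|Q|$, $b$, $T$, $1/\eps$ and the numerator of $T/\delta$. Theorems~\ref{thm:lower} and~\ref{thm:upper} give $|\val(\sigma)-V^\sigma(s_0)|\leq\eps/4$ for all $\sigma$. Theorem~\ref{thm:solve} with $\eta=\eps/2$ then gives
\[
v_\spec(\imc)-\tfrac34\eps\ \leq\ v\ \leq\ \val(\sigma^*)+\tfrac14\eps\ \leq\ v_\spec(\imc)+\tfrac14\eps,
\]
and both claims follow. \qed
\end{proof}

Theorem~\ref{thm:lower} does not use feasibility, so $\sigma^*$ guarantees $v-\eps/4$ even for an infeasible MCA.

\appendix

\section{Examples Concerning the Definitions}\label{app:ex}

These examples explain the changes made in Section~\ref{sec:problem}. The proofs do not use them. Time-flow edges that are not mentioned are $\top$-loops.

\begin{example}[$\mathit{Stop}$ must not anticipate]
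Let time flow from $q_0$ to $q_1$ to $q_2$, each time under ${\geq}\,\mathrm{Exp}(1)$, and let only $q_2$ allow $a$, by a loop. Let $\env$ move from $e_0$ to $e_1$ at a time $J\sim\mathrm{Exp}(0.9)$ and then offer $a$ forever. Relate $e_0$ to $q_0$ and $q_1$, and $e_1$ to $q_2$. If arbitrary random variables are admitted, $\env$ conforms: use $\mathit{Stop}=0.9J$ for $q_0$ and $\mathit{Stop}=J$ for $q_1$.

Now let $\imc$ reach its goal at rate $1$ unless $a$ first sends it to a sink. Against $\env$ it succeeds with probability at most $1/1.9$. The games of~\cite{HKK13} add two independent delays and give a value close to $3/4$ for large $T$.
\end{example}

\begin{example}[Late switches must be constrained]
Let $q_0$ have a may transition $\mathsf{req}$ to a location that promises a response. Let $\env$ alternate by Markovian transitions between $e_0$ and $e_1$, and let $\mathsf{req}$ lead from $e_1$ to a dead state. Under the printed definition, $\{(e_0,q_0)\}$ witnesses conformance, although $\env$ never responds.
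\end{example}

\begin{example}[Feasibility is needed]\label{ex:halt}
Let $c_0$ have a $\tau$-transition to the goal and an $a$-transition to a sink. Let $q_0$ have a may transition $a$ to $q_1$. Let $q_1$ allow no action and flow under ${\leq}\,d$ to $q_2$, which has a must loop on $a$. Take $d=(1-w)d_0+w\,\mathrm{Exp}(1)$, where $d_0$ has density $30t^2(1-t)^2$ on $[0,1]$. Here $w=2^{-k}$ if a given Turing machine halts at step $k$, and $w=0$ if it never halts. The distribution function is computable in polynomial time, and $b$ does not depend on the machine.

If $w>0$, a fast exponential delay satisfies ${\leq}\,d$. An environment can then offer $a$ at once, and the value is $0$. If $w=0$, no state can be related to $q_1$. Indeed, it would lead by $\tau$-steps to a state that offers nothing and, with positive probability, is not left by time $1$. So $a$ cannot be offered at time $0$, and the value is $1$. Approximating the value would thus decide the halting problem. This argument does not depend on the second or third repair.
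\end{example}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

\noindent\textbf{Proof idea.}
We follow a run by a play. The run supplies everything except the timer, so we average $V^\sigma$ over the timer. The weights describe the worst case over all schedulers. Hence no random choice of the component can shift them in favour of the environment, and the average is a submartingale.

\medskip\noindent\textbf{Proof.}
Fix $\env\models\spec$ with relation $\mathcal R$, a scheduler $\pi$ respecting $\sigma$, and $\lambda>0$. We apply conformance to a single component $\test$, with varying initial state. It has states $C\cup\{*\}$ and the interactive transitions of $\imc$. For each $c\in C$ it also has a transition of rate $\lambda$ from $c$ to $*$, called a \emph{poll}, and a $\tau$-transition from $*$ to $c$. After a poll, a scheduler may thus put the component into any state.

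\subsection{Phases}

Consider $\test|\env$ and a location $q$. An \emph{exit} is a Markovian step, of either IMC, after which the state of $\env$ is related to $q^+$. A state is \emph{unsafe} if some path without switches and exits, possibly empty, leads from it to a state where $\env$ is not legal in $q$. Paths take Markovian steps only in stable states.

A \emph{phase} of $q$ starts in a state $(x,e)$ with $e\rel q$. It ends at the first switch or \emph{time-out}, where a time-out is
\begin{itemize}
\item for ${\geq}\,d$ and $\top$: an exit into an unsafe state;
\item for ${\leq}\,d$: any exit, or being in a stable state $(x',e')$ with $e'\rel q^+$.
\end{itemize}

\begin{lemma}\label{lem:phase}
A phase starts in a safe state. Let $X\sim d$. Under every scheduler, a phase with constraint ${\leq}\,d$ lasts at least $t$ with probability at most $\PP[X\geq t]$. A phase with constraint ${\geq}\,d$ times out in less than $t$ with probability at most $\PP[X<t]$.
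\end{lemma}
\begin{proof}
Let $\theta$ be the first time at which an unsafe state is visited with no switch before. Change the scheduler so that from then on it follows a path witnessing unsafety as far as it can. This does not affect $\theta$. Take $\mathit{Stop}$ for the changed scheduler. We claim that $\mathit{Stop}\leq\theta$ almost surely.

Suppose that $\mathit{Stop}>\theta$ with positive probability. Consider the run when it enters a stable state of the path at a time before $\mathit{Stop}$. Since $\mathit{Stop}$ is a stopping time, the history determines a positive period during which it cannot occur unless a step does. With positive probability the next step of the path happens in that period. This step is not an exit, so $\mathit{Stop}$ does not occur at its time either. By induction, an illegal state is reached before $\mathit{Stop}$ with positive probability. This contradicts Definition~\ref{def:conf} and proves the claim.

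As $\mathit{Stop}>0$, the first state is safe. For ${\geq}\,d$, a time-out happens no earlier than $\theta\geq\mathit{Stop}$. For ${\leq}\,d$, take $\mathit{Stop}$ for the unchanged scheduler. Unless a switch came earlier, the state at time $\mathit{Stop}$ has its second part related to $q^+$, and it is stable or entered by a Markovian step. So the phase ends no later than $\mathit{Stop}$. \qed
\end{proof}

Steps other than switches and exits preserve safety. Hence $\env$ stays legal until the phase ends. It is then related to the new location, and the next phase starts.

\subsection{The averaged value}

A phase \emph{violates} the timer $j$ if it lasts until absolute time $(j+2)\kappa$ (for ${\leq}\,d$), or times out before absolute time $j\kappa$ (for ${\geq}\,d$). For a finite history of the phase, let $M_j$ be the maximal probability of eventually violating $j$.

Formally, let $M_j^0$ indicate that $j$ is already violated. If the phase has ended, let $M_j^{k+1}=M_j^0$. Otherwise let $M_j^{k+1}$ be the expectation of $M_j^k$ over the next step if the state is stable, and its maximum over the next step if not. These functions increase with $k$, and $M_j$ is their limit. By monotone convergence,
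\begin{equation}\label{eq:M}
\begin{aligned}
&\text{a Markovian step preserves the expectation of }M_j,\\
&\text{and no instantaneous step increases }M_j.
\end{aligned}
\end{equation}
Violating a timer implies violating all stricter ones. So there is a unique distribution $\nu$ on $\{0,\dots,N\}$ with
\[
\nu[\text{more lenient than }j]=M_j\qquad\text{for all $j$ except the most lenient.}
\]
A violated timer has weight $0$, unless it is the most lenient one, which forbids no move of the game.

Let the phase start in slot $n$. Each $M_j^k$ is attained by a scheduler, so Lemma~\ref{lem:phase} gives at the start
\begin{equation}\label{eq:draw}
\begin{aligned}
M_j&\leq\PP[X\geq(j+1-n)\kappa]\leq\PP[n+K>j] &&\text{for ${\leq}\,d$ and $j<N$},\\
M_j&\leq\PP[X<(j-n)\kappa]\leq\PP[n+K<j] &&\text{for ${\geq}\,d$ and $j>0$}.
\end{aligned}
\end{equation}
By~\eqref{eq:M}, these bounds persist until time passes. They say that a freshly drawn timer is stochastically at least as lenient as $\nu$.

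We keep a position $s$ whose timer is $?$, $\off$, or drawn but left unspecified. Put $\Phi=V^\sigma(s)$ in the first two cases. In the third put $\Phi=\sum_j\nu(j)V^\sigma(s[j])$, where $s[j]$ is $s$ with timer $j$.
\begin{description}
\item[(P1)] Updating $\nu$ across a Markovian step preserves the expectation of $\Phi$. Updating it across any instantaneous step does not decrease $\Phi$.
\item[(P2)] A move that no timer of positive weight forbids does not decrease $\Phi$ in expectation, provided timers are drawn before time passes in their phase.
\end{description}
For (P1), summation by parts and (V2) show that $\Phi$ is affine and non-increasing in each $M_j$, so~\eqref{eq:M} applies. For (P2), average (V1) over $\nu$. For a draw, combine (V1) with (V2) and~\eqref{eq:draw}.

\subsection{Following a run}

We imitate the ticked dynamics under $\pi$ by a scheduler of $\test|\env$. It picks a uniform point $U_n$ in each slot. The first poll after $U_n$ in that slot serves as its tick. There the scheduler carries out each Markovian transition of $\imc$ with probability $\kappa$ times its rate. In all other cases it returns from $*$ to the previous state. Elsewhere it follows $\pi$, with the idle polls erased from the history.

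The ticks are independent, and each has density at most $1/\kappa$ on its slot. The event $B$ that one of the $N$ slots has no tick has probability at most $N/(\lambda\kappa)$. By Lemma~\ref{lem:tick},
\begin{equation}\label{eq:tester}
\PP[\reach\text{ or }B]\leq\PP^\pi_{\imc|\env}[\reach]+b^2T\kappa+N/(\lambda\kappa).
\end{equation}

Fix the $U_n$. The position records the observation, location and slot of the run, and its stage is odd once the slot's tick has occurred. Its offer is $\bot$ if the current state $e$ of $\env$ has a $\tau$-transition, and $\Av(e)$ otherwise. We maintain this by \mv{commit} moves, which are allowed because $e$ is legal. The other moves are as follows.
\begin{enumerate}
\item A $\tau$-step of $\imc$ is a \mv{yield}. A synchronization is a \mv{sync}, after a \mv{commit} to $\Av(e)$ if needed. In every instantaneous step, $\nu$ is updated after the move.
\item At a Markovian step we update $\nu$ first. If one of the $N$ slots has ended without a tick, we set $\Phi=1$ and stop. Otherwise, if the step lies in a new slot, we play \mv{wait}. Then we play \mv{time-out} if the step is a time-out, and \mv{pause} if not. If the step is a tick, we further play \mv{pause} and \mv{wait}. The outcome of this \mv{wait} is the step out of~$*$.
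\item On reaching a stable state we play \mv{pause}. If this state is a time-out and $(c,q)$ is not free, we play \mv{time-out} and repeat item~3. If $(c,q)$ is free, the phase continues instead. Its timer is then $\off$, so $\nu$ is no longer needed.
\end{enumerate}
Item~3 terminates. Otherwise it would run round a cycle of $\leq$-locations, all related to $e$. Their must actions are available in $e$, and hence not in $c$, so the pair would be free.

Item~3 also sets each timer before time passes. Any timer that forbids one of the moves played has already been violated. So (P1) and (P2) show that $\Phi$ is a bounded submartingale.

The play ends after finitely many steps almost surely. Its final $\Phi$ is $0$ unless $\reach$ or $B$ occurs. Hence $V^\sigma(s_0)\leq\PP[\reach\text{ or }B]$. Apply~\eqref{eq:tester} and let $\lambda\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

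\noindent\textbf{Proof idea.}
An environment can measure time by counting the rings of a fast Poisson clock. Shifting each timer by five slots leaves room both to satisfy the constraint exactly and to carry out the moves of the game. Each draw then costs $O(\kappa)$ in total variation, and there are few draws.

\medskip\noindent\textbf{Proof.}
We first count the draws.

\begin{lemma}\label{lem:count}
Under any strategy, the expected number of draws is at most $11|C||Q|(1+bT)$.
\end{lemma}
\begin{proof}
Cut the play into \emph{stretches} on which $c$ is constant. There are at most $bT$ Markovian transitions on average, and hence at most $|C|(1+bT)$ stretches on average.

Call a draw under ${\geq}\,d$ \emph{long} if $K\geq\min(N,1/(4b\kappa))$. Each draw under ${\geq}\,d$ is long with probability at least $\PP[X\geq 1/(4b)+\kappa]-b\kappa\geq 3/4-2b\kappa\geq1/2$. At most $4b\kappa N=4bT$ long timers are discarded by a \mv{time-out}. Every other one is discarded at the end of a stretch. So on average there are at most $2(|C|(1+bT)+4bT)$ draws under $\geq$-constraints, and no more time-outs under them.

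Cut the stretches again at these time-outs. This gives at most $11|C|(1+bT)$ pieces on average. No piece has two draws in the same location $q$. Otherwise the play would have gone between them round a cycle without $\geq$-constraints, through stable positions with the same $c$. Then $(c,q)$ would be free, and nothing is drawn at free pairs. \qed
\end{proof}

\subsection{A conforming environment}

Consider a clock that rings at rate $\lambda$. For a constraint with distribution $d$, draw $X\sim d$ and put
\[
K'=\min(N,\lfloor X/\kappa\rfloor\mp5),\qquad u=(K'\pm3)\kappa,\qquad m=\lceil\lambda u\rceil,
\]
with the upper signs for ${\leq}\,d$ and the lower signs for ${\geq}\,d$. There are two exceptions.
\begin{itemize}
\item For ${\geq}\,d$ and $K'=N$, put $m=\infty$.
\item The draw is \emph{spoilt} if $K'<0$, and also, independently, with probability $b\kappa$. Then put $m=1$ for ${\leq}\,d$ and $m=\infty$ for ${\geq}\,d$.
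\end{itemize}
Outside these exceptions, $u$ takes finitely many positive values, with $u\leq X-\kappa$ for ${\leq}\,d$ and $u\geq X+\kappa$ for ${\geq}\,d$. Let $Z$ be the time of the $m$-th ring.

\begin{lemma}\label{lem:counter}
For a feasible constraint and all large $\lambda$, the delay $Z$ satisfies the constraint.
\end{lemma}
\begin{proof}
Let $g(x)=xe^{1-x}$, and let $\Gamma$ be the time of ring number $\lceil\lambda u\rceil$. By Chernoff's bound for the Poisson distribution, $g(t/u)^{\lambda u}$ bounds $\PP[\Gamma\leq t]$ for $t<u$ and $\PP[\Gamma>t]$ for $t>u$.

For ${\geq}\,d$, put $H(t)=\PP[X\leq t]$. On $0<t\leq u-\kappa$ we have $g(t/u)\leq\min(\rho,et/u)$ for some $\rho<1$. By feasibility, $g(t/u)^{\lambda u}\leq b\kappa H(t)$ on this whole range once $\lambda$ is large. Splitting into the cases $X\leq t$ and $X>t$ gives
\[\PP[Z\leq t]\leq(1-b\kappa)H(t)+b\kappa H(t)=H(t).\]

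For ${\leq}\,d$, put $H(t)=\PP[X>t]$. On $t\geq u+\kappa$ we have $g(t/u)\leq e^{-\rho t}$ for some $\rho>0$. By feasibility, $g(t/u)^{\lambda u}\leq\frac12b\kappa H(t)$ on this whole range once $\lambda$ is large. Splitting as before, and treating spoilt draws separately, gives
\[\PP[Z>t]\leq(1-b\kappa)H(t)+\tfrac12b\kappa H(t)+e^{-\lambda t}.\]
For large $\lambda$ this is at most $H(t)$ for all $t\geq\kappa/2$, again by feasibility. For $t\leq\kappa/2$ and $e^{-\lambda\kappa/2}\leq1/2$, the spoilt draws and concavity give
$\PP[Z\leq t]\geq b\kappa(1-e^{-\lambda t})\geq bt\geq\PP[X\leq t]$. \qed
\end{proof}

A state of the environment $\env_\lambda$ holds a location $q$ and a counter, which may be undrawn. The state is either \emph{uncommitted}, or \emph{committed} to an offer $A$ with $\must(q)\subseteq A\subseteq\may(q)$ and to a flag \emph{stay} or \emph{leave}. To \emph{enter} $q$ is to move to its uncommitted state with undrawn counter. Initially $q_0$ is entered.
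\begin{itemize}
\item An uncommitted state offers $\must(q)$ and has a $\tau$-transition to each commitment.
\item An offered action enters the new location if it is a switch. Otherwise it only cancels the commitment.
\item A committed state has Markovian transitions of total rate $\lambda$, the \emph{rings}. Unless the constraint is $\top$, the first ring after entering $q$ draws $m$, and the counter \emph{expires} at the $m$-th.
\item A ring is a time-out and enters $q^+$ in these cases: under $\top$, if the flag is \emph{leave}; under ${\leq}\,d$, if the flag is \emph{leave} or the counter expires; under ${\geq}\,d$, if the flag is \emph{leave} and the counter has expired. Any other ring updates the counter and cancels the commitment.
\end{itemize}

This finite IMC conforms to $\spec$ for large $\lambda$. Relate each state with undrawn counter to its location. The relation is closed under $\tau$, and every state is legal in its location. Let $\mathit{Stop}$ be the time of the time-out if no switch precedes it. If a switch comes first under ${\leq}\,d$, let it be the time of the next ring. In all other cases let it be $\infty$.

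Whatever the component and scheduler do, the rings form a Poisson process independent of $m$, which we may regard as sampled in advance. We have $\mathit{Stop}\leq Z$ under ${\leq}\,d$ and $\mathit{Stop}\geq Z$ under ${\geq}\,d$, so Lemma~\ref{lem:counter} applies.

\subsection{Playing a strategy}

We compare $K'$ with $K$, counting ``spoilt'' as a separate outcome. The variables $K'$ and $\min(N,\lfloor X/\kappa\rfloor)$ are the same function of $X\mp5\kappa$ and of $X$, and this function is constant on $[T,\infty)$. The two densities differ in $L^1(-\infty,T)$ by at most $5b\kappa+5b\kappa T$. Spoiling and rounding add $b\kappa$ each. So $K'$ and $K$ can be coupled to differ with probability at most $7b\kappa(1+T)$.

Fix a strategy that ends the play almost surely, with expected payoff $p$, and couple all its draws in this way. A scheduler of $\imc|\env_\lambda$ executes the strategy in the ticked dynamics as follows. It uses the flag \emph{stay} unless stated otherwise.
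\begin{itemize}
\item \mv{commit}, \mv{yield} and \mv{sync} are executed literally.
\item For a \mv{pause} it awaits one ring. If the game draws $K$, it uses the $K'$ of the new counter.
\item For a \mv{time-out} it awaits a ring, renews the offer with the flag \emph{leave}, and awaits another ring.
\item For a \mv{pause} at a free pair under ${\leq}\,d$ it instead goes round the cycle, offering only must actions, until it gets an unspoilt $K'=N$ in $q$. By feasibility, each round succeeds with a positive probability independent of~$\lambda$.
\item For a \mv{wait} it renews the offer after each ring. In an even stage it does so until $\imc$ changes its state or only $\lambda^{-1/2}$ of the slot remains. In an odd stage it does so until the slot ends.
\end{itemize}
A \mv{wait} that ends without a change of $c$ leaves a stable position, so the next move starts by awaiting a ring. Thus the scheduler only ever acts at transitions. If the execution fails, it continues in any way that respects $\sigma$.

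The numbers of moves and rounds are almost surely finite, with laws independent of $\lambda$. So, with probability tending to $1$ as $\lambda\to\infty$, the following hold until two coupled draws differ:
\begin{itemize}
\item all pauses and time-outs together take less than $\lambda^{-1/2}$;
\item no tick is within $\lambda^{-1/2}$ of a slot boundary;
\item every unspoilt finite counter has $|Z-u|<\kappa$.
\end{itemize}
By the first two properties, every move happens in the right slot and on the right side of the tick. In particular, $\sigma$ receives the same observation as in the play.

By the third property, the counters never interfere. Indeed, a location whose timer is drawn in slot $n$ was entered in slot $n$. Under ${\leq}\,d$, its counter expires after $(n+K+2)\kappa$, a time that the timer does not let the play reach. Under ${\geq}\,d$, a \mv{time-out} is possible only if $K<N$ and only from time $(n+K)\kappa$ on, and by then the counter has expired. A counter obtained by going round a cycle expires after $T$.

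So the run then reaches $G$ by time $T$ exactly when the play does. Lemmas~\ref{lem:tick} and~\ref{lem:count} give, as $\lambda\to\infty$,
\[
\val(\sigma)\leq p+11|C||Q|(1+bT)\cdot7b\kappa(1+T)+b^2T\kappa .
\]
Take the infimum over strategies and use $b\geq1$. \qed

\section{Proof of Theorem~\ref{thm:solve}}\label{app:solve}

\noindent\textbf{Proof idea.}
What $\sigma$ does after an observation matters only through a vector of values. After rounding there are exponentially many such vectors, and we list those that can be achieved.

\medskip\noindent\textbf{Proof.}
Let $Y$ be the set of tuples $(i,q,A,j)$, so $|Y|=O(N^2|Q|2^{|\Act|})$. Give payoff $0$ to observations longer than $L$, which no play from $s_0$ reaches. Let $h$ end in $c$, and let $o$ range over the at most $|C|N$ letters. Then the vector $V^\sigma(h,\cdot)\in[0,1]^Y$ satisfies
\[
V^\sigma(h,\cdot)=F_c\big(\sigma(h),(V^\sigma(ho,\cdot))_o\big).
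\]
Here $F_c(\mu,(w_o)_o)$ is the value of the game in which \mv{yield} uses $\mu$, and which stops with payoff given by $w_o$ when a letter $o$ is appended.

This value satisfies the linear inequalities (V1), with the terminal payoffs fixed. By optional stopping, every solution is a lower bound on the payoff of every strategy that ends almost surely. So $F_c$ is the greatest solution, and a linear program computes it.

The function $F_c$ is monotone in the $w_o$. It is also $1$-Lipschitz in them for the maximum norm, and in $\mu$ for the $\ell_1$-norm. This is because the payoff of each strategy has these properties.

Choose $\xi\leq\eta/(2L)$ with $1/\xi$ an integer. Let $D_c$ be a grid that is $\xi$-dense in $\ell_1$ among the distributions on the $\tau$-successors of $c$, or a dummy singleton if there are none. Put $W_{L+1,c}=\{0\}$ and, for $\ell=L,\dots,1$,
\[
W_{\ell,c}=\big\{\lfloor F_c(\mu,(w_o)_o)\rfloor_\xi \;:\; \mu\in D_c,\ w_{(k,c')}\in W_{\ell+1,c'}\text{ for all }(k,c')\big\},
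\]
where $\lfloor\cdot\rfloor_\xi$ rounds each coordinate down to a multiple of $\xi$. Store one witness $(\mu,(w_o)_o)$ with each vector. Downward induction on $\ell$ gives two facts for every $h$ of length $\ell$ ending in $c$.
\begin{enumerate}
\item For every $\sigma$, some $w\in W_{\ell,c}$ satisfies $w\geq V^\sigma(h,\cdot)-2\xi(L+1-\ell)$. Each level loses $\xi$ to the grid and $\xi$ to rounding.
\item Unfolding the witnesses of any $w\in W_{\ell,c}$ gives a scheduler $\sigma$ with $V^\sigma(h,\cdot)\geq w$, by monotonicity.
\end{enumerate}
Take the vector in $W_{1,c_0}$ with the largest coordinate at $s_0$. Let $v$ be that coordinate, and let $\sigma^*$ be the unfolded scheduler, extended arbitrarily to other observations. The two facts give the required inequalities.

Each set has at most $(1+1/\xi)^{|Y|}$ elements. Computing it takes at most $|D_c|(1+1/\xi)^{|Y||C|N}$ linear programs. The unfolded scheduler has at most $(|C|N)^{L}$ entries. This gives the time bound. \qed

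\begin{remark}\label{rem:lp}
Suppose that no two states of $\imc$ are joined by both a $\tau$-transition and an external one. Observations then reveal which steps were yields, and the sequence form of~\cite{KMS94} applies.

Let $y(h)$ be the product of the probabilities of the yields in $h$. These weights are described by linear constraints. We have $y(c_0)=1$, and a letter that is not a yield keeps the weight. A yield to $c'$ has weight $y(h,c')\geq0$, where $\sum_{c'}y(h,c')=y(h)$.

Put $z(s)=y(h)V^\sigma(s)$. Then (V1) reads $z(s)\leq\sum_{s'}z(s')$ for a \mv{yield} and $z(s)\leq\EE[z(s')]$ for the other moves. Also $0\leq z(s)\leq y(h)$, and $z=0$ where the play ends with payoff $0$. Conversely, any solution defines $\sigma(h)(c')=y(h,c')/y(h)$ where $y(h)>0$, and there $z/y\leq V^\sigma$ by optional stopping.

Maximizing $z(s_0)$ therefore solves the game exactly. This is one linear program of size polynomial in $(|C|N)^L|Y|$.
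\end{remark}

\end{document}
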